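\documentclass[12pt,twoside]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Analyticity for Gaussian open systems]
{Analyticity of the contraction semigroup of a Gaussian open quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

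\begin{abstract}
Between two quantum jumps, a Gaussian open system evolves by a contraction semigroup
$P_t=e^{tG}$ whose generator has degree two in the creation and annihilation operators.
We determine all parameters for which $P$ is analytic, solving a problem of Fagnola.
Analyticity holds if and only if the Hamiltonian commutes with every Weyl operator that
commutes with the noise, and we compute the exact angle. For arbitrary parameters, we show
that $P$ is either nowhere norm continuous or immediately differentiable. In the second
case, if $G\neq0$, then $\|GP_t\|\sim ct^{-\gamma}$ as $t\to0$, with an explicit constant
$c$ and an explicit integer $\gamma$. Chains of oscillators realize every positive integer
as $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A contraction semigroup on a Hilbert space is analytic whenever the numerical range of its
generator lies in a translate of a sector of opening less than $\pi$ around the negative
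axis \cite[Theorem~IX.1.24]{Kato}. For a general semigroup this condition is not necessary.
Here we consider the semigroups attached to Gaussian open quantum systems.

Let $a_j,a_j^*$, $1\leq j\leq d$, be the annihilation and creation operators on
$\fh=\ell^2(\mathbb N^d)$. The Hamiltonian and the noise operators are
\begin{align*}
 H&=\sum_{j,k}\Bigl(\Omega_{jk}a_j^*a_k+\frac{\kappa_{jk}}2a_j^*a_k^*
      +\frac{\bar\kappa_{jk}}2a_ja_k\Bigr)
      +\sum_j\Bigl(\frac{\zeta_j}2a_j^*+\frac{\bar\zeta_j}2a_j\Bigr),\\
 L_\ell&=\sum_k(\bar v_{\ell k}a_k+u_{\ell k}a_k^*),\qquad 1\leq\ell\leq m,
\end{align*}
where $\Omega=\Omega^*$, $\kappa=\kappa^T$, $\zeta\in\C^d$, and $U=(u_{\ell k})$,
$V=(v_{\ell k})$ are complex matrices. The closure of
\[
 G=-iH-\frac12\sum_\ell L_\ell^*L_\ell
\]
generates a contraction semigroup $P=(P_t)_{t\geq0}$. Motivated by irreducibility and
regularity of Gaussian systems, Fagnola asked for a classification of the parameters
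$\Omega,\kappa,U,V,\zeta$ for which $P$ is analytic \cite[Problem~2]{MRV}. In particular,
he asked whether it suffices that $H$ be semibounded and that the matrix
$\mathbb K=[\bar V\ U]^*[\bar V\ U]$ be strictly positive.

We give the classification, with no assumption on $\mathbb K$. If $U=V=0$, then $P$ is a
unitary group and is analytic only when $H=0$. We therefore assume that $U$ and $V$ are not
both zero. Inner products are antilinear in the first variable. For $z,w\in\C^d$, set
\[
 q(z)=\tfrac12|\bar Vz+U\bar z|^2,\qquad
 b(z,w)=\Re\langle w,\Omega z+\kappa\bar z\rangle,\qquad
 Zz=-i(\Omega z+\kappa\bar z),
\]
and let $N=\{z:q(z)=0\}$. Given a real subspace $E\subset\C^d$, we call $H$
\emph{$E$-invariant} if
\[
 \Omega z+\kappa\bar z=0\quad\text{and}\quad\Re\langle z,\zeta\rangle=0
 \qquad\text{for every }z\in E.
\]
This says that $H$ commutes with the Weyl operators $W(z)$, $z\in E$. The Weyl operators
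commuting with all the $L_\ell$ are those with $z\in N$. Below, $\cS\subset\fh$ is the
space of rapidly decreasing sequences.

\begin{introthm}[Theorem~\ref{thm:analytic}]
The following are equivalent:
\begin{enumerate}
 \item $P$ is analytic;
 \item $H$ is $N$-invariant;
 \item there is $C$ such that
 $|\langle\psi,H\psi\rangle|\leq C\bigl(\|\psi\|^2+\sum_\ell\|L_\ell\psi\|^2\bigr)$
 for all $\psi\in\cS$.
\end{enumerate}
In this case, the angle of analyticity $\theta\in(0,\pi/2]$ satisfies
\[
 \cot\theta=\max_{z\notin N}\frac{|b(z,z)|}{q(z)},\qquad
 \lim_{t\to0}t\|GP_t\|=\frac1{e\sin\theta}.
\]
\end{introthm}

If $\mathbb K>0$, then $N=\{0\}$, so $P$ is analytic for every $H$, semibounded or not.
This is the elliptic case, and it needs only the elementary implications
(2)$\Rightarrow$(3)$\Rightarrow$(1). The work lies in the converse, since the Hamiltonian
can carry dissipation into directions on which the noise does not act. To measure this
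effect, put
\[
 N_{-1}=\C^d,\qquad N_k=\{z:Z^jz\in N\text{ for }0\leq j\leq k\},\qquad
 N_\infty=\bigcap_kN_k=N_{2d-1}.
\]
The last of these spaces decides whether $P$ has any regularity in operator norm.

\begin{introthm}[Theorem~\ref{thm:dichotomy}]
The following are equivalent:
\begin{enumerate}
 \item $H$ is $N_\infty$-invariant;
 \item $P_t\fh\subset D(G)$ for every $t>0$;
 \item $P$ is norm continuous at some $t>0$.
\end{enumerate}
\end{introthm}

When these conditions hold, the intermediate spaces determine the degree of regularity.
Define
\begin{equation}\label{eq:gamma}
 \gamma=\max\bigl(\{1\}\cup\{j+k+1:j,k\geq0,\ b(N_{j-1},N_{k-1})\neq\{0\}\}\bigr).
\end{equation}
This is an integer between $1$ and $4d-1$.

\begin{introthm}[Theorem~\ref{thm:asymptotics}]
Assume that $H$ is $N_\infty$-invariant. Then there is $c\in(0,\infty)$ such that, as
$t\to0$,
\[
 \|GP_t\|\sim\frac1e\,\sup_{z\notin N_\infty}
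 \frac{|q(z)+ib(z,z)|}{\int_0^tq(e^{-sZ}z)\,ds}\sim ct^{-\gamma}.
\]
\end{introthm}

For $\zeta=0$, the operator $-G$ is, up to a constant, an accretive quadratic operator of
the kind studied by H\"ormander \cite{Hor95}. The space $N_\infty$ is its singular space in
the sense of Hitrik and Pravda-Starov \cite{HP}, and it also describes the decoherence-free
algebra of the open system \cite{AFP}. Aleman and Viola \cite{AV} characterized boundedness
at complex times for quadratic operators admitting a suitable Fock space normal form.

The closest results to ours are the short-time smoothing estimates of Hitrik, Pravda-Starov
and Viola \cite{HPV} and of Alphonse and Bernier \cite{AB}. For $\zeta=0$,
Proposition~\ref{prop:smoothing} below is contained in \cite{AB}, and the bound
$\|GP_t\|=O(t^{-\gamma})$ follows from it. We prove that proposition for all $\zeta$ by
iterating the energy identity of $P$, as in the expansion of an open evolution by the
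number of jumps \cite{Dav76}. We then obtain the exact asymptotics, and with them the
necessary conditions, from an approximate version of the polar decomposition in \cite{AB}.
The last section contains examples of each behavior.

\section{Preliminaries}

\subsection{Symbols and Weyl operators}
The Hermite functions identify $\fh$ with $L^2(\R^d)$ and $\cS$ with the Schwartz space.
The topology of $\cS$ is given by the powers of the number operator
$\sn=\sum_ja_j^*a_j$. Identities between unbounded operators are understood on $\cS$. We
write $e_0$ for the vacuum. The letter $C$ denotes constants that may change from line to
line.

Let $\Op$ be the Weyl quantization, with phase space identified with $\C^d$ so that
$\Op(z_j)=a_j$. The Poisson bracket is
\[
 \{f,g\}=-i\sum_j(\partial_{z_j}f\,\partial_{\bar z_j}g
                 -\partial_{\bar z_j}f\,\partial_{z_j}g).
\]
If $f$ is a polynomial of degree at most two and $F$ is a tempered symbol, the composition
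formula \cite[Section~18.5]{Hor85} reads
\begin{equation}\label{eq:moyal}
\begin{aligned}
 \Op(f)\Op(F)&=\Op\bigl(fF+\tfrac i2\{f,F\}+B(f,F)\bigr),\\
 [\Op(f),\Op(F)]&=i\Op(\{f,F\}).
\end{aligned}
\end{equation}
Here $B(f,F)$ is a linear combination of products of a second derivative of $f$ with a
second derivative of $F$. A nonnegative polynomial of degree at most two is a sum of
squares of real affine functions, so its quantization is nonnegative.

Put $\sigma_z(w)=2\Im\langle w,z\rangle$ and $W(z)=e^{i\Op(\sigma_z)}$. These unitaries
preserve $\cS$, they tend weakly to zero as $|z|\to\infty$, and
\begin{equation}\label{eq:translation}
 W(z)^*\Op(f)W(z)=\Op(f(\,\cdot+z)).
\end{equation}
Let $l_\ell(z)=(\bar Vz+U\bar z)_\ell$, so that $L_\ell=\Op(l_\ell)$ and
$q=\frac12\sum_\ell|l_\ell|^2$. The real bilinear form $b$ is symmetric. We set
\[
 h_2(z)=b(z,z),\quad h_1(z)=\Re\langle z,\zeta\rangle,\quad h=h_2+h_1,\quad
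 p=q+ih,\quad p_2=q+ih_2.
\]
Up to additive constants, $H$, $\frac12\sum_\ell L_\ell^*L_\ell$ and $-G$ are the
quantizations of $h$, $q$ and $p$. Since
\[
 h(w+z)-h(w)=2b(z,w)+h_2(z)+h_1(z),
\]
the Hamiltonian is $E$-invariant exactly when $h$ is invariant under translations by $E$.

\subsection{The semigroup}
We call $P$ \emph{analytic} if, for some $\theta\in(0,\pi/2]$, it extends holomorphically
to $\{|\arg t|<\theta\}$ and the extension is bounded on
$\{|\arg t|\leq\alpha,\ 0<|t|\leq1\}$ for each $\alpha<\theta$. The largest such $\theta$
is the \emph{angle of analyticity}. In that case $\sup_{0<t\leq1}t\|GP_t\|<\infty$, and
$e^{i\alpha}G$ generates a strongly continuous semigroup for $|\alpha|<\theta$
\cite[Section~II.4.a]{EN}. Conversely, if $0<\alpha<\pi/2$ and
\begin{equation}\label{eq:sector}
 \Re\bigl(e^{\pm i\alpha}\langle\psi,G\psi\rangle\bigr)\leq C\|\psi\|^2
\end{equation}
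on a core, then $P$ is analytic with angle at least $\alpha$
\cite[Theorem~IX.1.24]{Kato}.

The next lemma is standard. It also holds when $U=V=0$.

\begin{lem}\label{lem:schwartz}
The closure of $G$, defined on the span of the canonical basis, generates a contraction
semigroup $P$. For $\psi\in\cS$, the curves $P_t\psi$ and $P_t^*\psi$ are continuously
differentiable in $\cS$, and
\begin{equation}\label{eq:energy}
 \|P_t\psi\|^2+\int_0^t\sum_\ell\|L_\ell P_s\psi\|^2\,ds=\|\psi\|^2.
\end{equation}
\end{lem}

\begin{proof}
Write $G=\sum_{|j|\leq2}G_j$, where $G_j$ maps the $\nu$-particle space into the
$(\nu+j)$-particle space with norm at most $C(\nu+1)$. In particular, $\cS$ lies in the
domain of the closure. On $\cS$ we have
$2\Re\langle\psi,G\psi\rangle=-\sum_\ell\|L_\ell\psi\|^2$.

Let $\chi_R=\chi(\sn/R)$, where $\chi$ is a real Lipschitz function equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. The commutators $[G,\chi_R]$ are uniformly bounded and tend
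strongly to zero. If $\psi\in\fh$ is orthogonal to the range of $1-G$, then
\[
 \|\chi_R\psi\|^2=\Re\langle\psi,G\chi_R^2\psi\rangle
 \leq\Re\langle\psi,[G,\chi_R]\chi_R\psi\rangle\xrightarrow[R\to\infty]{}0.
\]
Thus $\psi=0$, and the Lumer--Phillips theorem gives $P$.

For $k\in\mathbb N$ and $0<\varepsilon\leq1$, let
$\rho(\nu)=(1+\nu)^k(1+\varepsilon\nu)^{-k}$. Then
$|\rho(\nu+j)/\rho(\nu)-1|\leq C_k/(\nu+1)$ whenever $|j|\leq2$ and $\nu+j\geq0$. Hence
$\rho(\sn)G\rho(\sn)^{-1}-G$ is bounded uniformly in $\varepsilon$, and
$\|\rho(\sn)P_t\rho(\sn)^{-1}\|\leq e^{C_k't}$. Letting $\varepsilon\to0$, we see that
$P_t\psi$ is locally bounded in $\cS$ when $\psi\in\cS$. It is continuous there because
$\|\sn^k\varphi\|^2\leq\|\varphi\|\|\sn^{2k}\varphi\|$, and continuously differentiable
because $P_t\psi=\psi+\int_0^tP_sG\psi\,ds$. Differentiating $\|P_t\psi\|^2$ gives
\eqref{eq:energy}. Finally, $P^*$ is the semigroup obtained by replacing $H$ with $-H$.
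\end{proof}

Let $\cA$ be the complex span of $1,z_j,\bar z_j$, and define
\[
 D\colon\cA\to\cA,\qquad Df=-i\{p,f\}=\{h,f\}-i\{q,f\}.
\]
By \eqref{eq:moyal}, $\Op(Df)=[G,\Op(f)]$. For $\psi\in\cS$, the vector
$P_{t-s}\Op(e^{sD}f)P_s\psi$ therefore has zero derivative in $s$, which gives
\begin{equation}\label{eq:egorov}
 P_t\Op(f)=\Op(e^{tD}f)P_t,\qquad f\in\cA,\ t\geq0.
\end{equation}

\subsection{The filtration of phase space}
For $k\geq0$, let $\cA_k$ be the space of functions in $\cA$ that are invariant under
translations by $N_k$. It is spanned by $1$ and the functions $l_\ell\circ Z^j$ and
$\bar l_\ell\circ Z^j$ with $j\leq k$. If $f$ is linear, then $\{f,h_2\}=f\circ Z$, while
$\{h_1,f\}$ and $\{q,f\}$ belong to $\cA_0$. Consequently $\cA_{k+1}=\cA_0+D\cA_k$, and so
\begin{equation}\label{eq:filtration}
 \cA_k=\cA_0+D\cA_0+\dots+D^k\cA_0.
\end{equation}

Choose a real basis $w_1,\dots,w_{2d}$ of $\C^d$, with \emph{levels}
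$k_i\in\{0,1,\dots\}\cup\{\infty\}$, such that
\[
 N_{k-1}=\operatorname{span}_\R\{w_i:k_i\geq k\}\qquad\text{for all }k\geq0.
\]
We order it so that $k_i<\infty$ exactly when $i\leq n$. Let $x_i$ be the corresponding
real coordinates. Then $x_i\in\cA_{k_i}$ for $i\leq n$, and $q$ is a positive definite
form in the coordinates of level zero.

\begin{lem}\label{lem:levels}
Assume that $H$ is $N_\infty$-invariant. Then $p$ is a polynomial in $x_1,\dots,x_n$, and
$\gamma$ is the largest value of $k_i+k_j+1$ over the monomials $x_ix_j$ occurring in
$p_2$. Moreover, $k_i+1\leq\gamma$ for every $i\leq n$.
\end{lem}

\begin{proof}
Both $q$ and $h$ are invariant under translations by $N_\infty$, which proves the first
claim. The second follows from \eqref{eq:gamma}, since
$h_2=\sum_{i,j}b(w_i,w_j)x_ix_j$ and $q\neq0$. For the last claim, we may assume that
$k_i\geq1$. Then $w_i\in N\setminus N_\infty$, so $Zw_i\neq0$. Thus
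$b(N_{k_i-1},N_{-1})\neq\{0\}$, and $\gamma\geq k_i+1$.
\end{proof}

\section{Smoothing and the energy identity}

We first express the powers of $D$ as weighted averages of the group $e^{sD}$ over a short
interval.

\begin{lem}\label{lem:average}
Let $J\subset[0,1]$ be an interval of positive length, and let $0\leq k\leq2d$. For each
$t\in(0,1]$ there is a scalar function $\alpha_t$ on $tJ$ such that
\[
 D^k=\int_{tJ}\alpha_t(s)e^{sD}\,ds,\qquad
 \|\alpha_t\|_{L^2(tJ)}\leq Ct^{-k-1/2}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $D$, which has degree $2d+1$. By the
Cayley--Hamilton theorem, $e^{sD}=\sum_{j=0}^{2d}c_j(s)D^j$, where $\chi(d/ds)c_j=0$ and
$c_j^{(r)}(0)=\delta_{jr}$ for $r\leq2d$. Put
\[
 c_{j,t}(s)=t^{-j}c_j(ts),\qquad c_{j,0}(s)=s^j/j!.
\]
As elements of $L^2(J)$, these functions depend continuously on $t\in[0,1]$. For each $t$
they are linearly independent entire functions, so their Gram matrix on $J$ is invertible.
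By compactness, there are $\beta_t\in L^2(J)$ of uniformly bounded norm with
$\int_J\beta_tc_{j,t}=\delta_{jk}$. Take $\alpha_t(s)=t^{-k-1}\beta_t(s/t)$.
\end{proof}

\begin{prop}\label{prop:smoothing}
Let $f_i\in\cA_{j_i}$ for $1\leq i\leq r$. There is $C$ such that
\[
 \|\Op(f_1)\cdots\Op(f_r)P_t\psi\|\leq Ct^{-\sum_i(j_i+1/2)}\|\psi\|,
 \qquad\psi\in\cS,\ 0<t\leq1.
\]
\end{prop}

\begin{proof}
Since $[L_\ell,L_\ell^*]$ is a scalar,
$\|L_\ell^*\varphi\|^2\leq\|L_\ell\varphi\|^2+C\|\varphi\|^2$. It follows from
\eqref{eq:energy} that, for each $u\in\cA_0$,
\begin{equation}\label{eq:onejump}
 \int_0^1\|\Op(u)P_s\varphi\|^2\,ds\leq C_u\|\varphi\|^2,\qquad\varphi\in\cS.
\end{equation}

The spaces $\cA_k$ are constant for $k\geq2d-1$. By \eqref{eq:filtration} and linearity, we
may therefore assume that $f_i=D^{j_i}u_i$, with $u_i\in\cA_0$ and $j_i\leq2d-1$. Let
$I_i=[(i-1)t/r,it/r]$. For $s\in I_1\times\dots\times I_r$, equation \eqref{eq:egorov}
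gives
\begin{align*}
 \Psi(s)&:=\Op(e^{s_1D}u_1)\cdots\Op(e^{s_rD}u_r)P_t\psi\\
 &=P_{s_1}\Op(u_1)P_{s_2-s_1}\Op(u_2)\cdots\Op(u_r)P_{t-s_r}\psi.
\end{align*}
Discard the contraction $P_{s_1}$ and apply \eqref{eq:onejump} successively in the
variables $s_1,\dots,s_r$. We obtain
\[
 \int_{I_1\times\dots\times I_r}\|\Psi(s)\|^2\,ds\leq C\|\psi\|^2.
\]
By Lemma~\ref{lem:average}, the vector $\Op(f_1)\cdots\Op(f_r)P_t\psi$ is the integral of
$\Psi$ against a scalar function whose $L^2$ norm is at most $Ct^{-\sum_i(j_i+1/2)}$. The
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{cor}\label{cor:upper}
If $H$ is $N_\infty$-invariant, then $P_t\fh\subset D(G)$ for all $t>0$, and
$\|GP_t\|\leq Ct^{-\gamma}$ for $0<t\leq1$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:smoothing} to each monomial of $p$ and use
Lemma~\ref{lem:levels}. This gives the estimate on $\cS$. Since $G$ is closed and $\cS$ is
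dense, both claims follow.
\end{proof}

\section{The norm continuity dichotomy}

To exclude norm continuity at large times, we need to know that the semigroup does not
vanish.

\begin{lem}\label{lem:nonzero}
For every $t\geq0$, we have $P_te_0\neq0$.
\end{lem}

\begin{proof}
Put $\varphi_s=P_se_0$ and $\Lambda_s=e^{sD}\operatorname{span}\{z_1,\dots,z_d\}$. By
\eqref{eq:egorov}, $\Op(f)\varphi_s=0$ for $f\in\Lambda_s$.

For $f\in\cA$, let $\beta(f)$ be the real scalar $[\Op(f),\Op(\bar f)]$. Write
$\Op(q)=\sum_\alpha R_\alpha^2$, where each $R_\alpha$ is the quantization of a real linear
form. If $F_s=\Op(e^{sD}f)$, then
\[
 F_s'=-i[H,F_s]-2\sum_\alpha[R_\alpha,F_s]R_\alpha.
\]
The Hamiltonian contributes $-i[H,[F_s,F_s^*]]=0$ to the derivative of $[F_s,F_s^*]$.
The remaining terms give
\[
 \frac d{ds}\beta(e^{sD}f)=4\sum_\alpha\bigl|[R_\alpha,F_s]\bigr|^2\geq0.
\]
Hence $\beta$ is positive definite on $\Lambda_s$ for all $s\geq0$. Since
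$\beta(\bar f)=-\beta(f)$ and $\beta$ is unchanged by adding constants, a dimension count
yields $\cA=\Lambda_s\oplus\overline{\Lambda_s}\oplus\C1$.

Write $l_\ell=f_s+\bar g_s+c_s$ in this decomposition. The components depend continuously
on $s$, and
\[
 \|L_\ell\varphi_s\|^2=(\beta(g_s)+|c_s|^2)\|\varphi_s\|^2.
\]
By \eqref{eq:energy}, $\frac d{ds}\|\varphi_s\|^2\geq-C_t\|\varphi_s\|^2$ on $[0,t]$.
Therefore $\varphi_t\neq0$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}
 \item $H$ is $N_\infty$-invariant;
 \item $P_t\fh\subset D(G)$ for every $t>0$;
 \item $P$ is norm continuous at some $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{cor:upper} gives (1)$\Rightarrow$(2). If (2) holds, then $GP_t$ is bounded
by the closed graph theorem. Thus $P$ is Lipschitz in norm on $[t,\infty)$ for every $t>0$,
which gives (3).

Suppose now that (1) fails. For $z\in N$ we have $\{q,\sigma_z\}=0$, and hence
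\[
 D\sigma_z=-2b(z,\cdot)-h_1(z)=\sigma_{Zz}-h_1(z).
\]
The real space $\mathcal C=\{\sigma_z+c:z\in N_\infty,\ c\in\R\}$ is therefore invariant
under $D$, and it contains some $f$ with $Df\neq0$. For all sufficiently small
$\varepsilon>0$, the function $f_\varepsilon=e^{\varepsilon D}f$ differs from $f$.

Fix such an $\varepsilon$, a time $t>0$, and a unit vector $\psi\in\cS$. Let
$g=e^{-tD}f$. The functions $f$, $f_\varepsilon$ and $g$ are real, so we may exponentiate
\eqref{eq:egorov}. For every $\lambda\in\R$, we get
\[
 (P_{t+\varepsilon}-P_t)e^{i\lambda\Op(g)}\psi
 =e^{i\lambda\Op(f_\varepsilon)}P_{t+\varepsilon}\psi-e^{i\lambda\Op(f)}P_t\psi.
\]
With $Y_\lambda=e^{-i\lambda\Op(f)}e^{i\lambda\Op(f_\varepsilon)}$, this implies
\[
 \|P_{t+\varepsilon}-P_t\|^2\geq\|P_t\psi\|^2
 -2\Re\langle P_t\psi,Y_\lambda P_{t+\varepsilon}\psi\rangle.
\]
If $f_\varepsilon-f$ is not constant, then $Y_\lambda$ is a phase times $W(\lambda w)$ for
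some $w\neq0$, and the last term tends to zero as $\lambda\to\infty$. If
$f_\varepsilon-f$ is a nonzero constant, then $Y_\lambda$ runs through all scalars of
modulus one, and the last term vanishes for some $\lambda$. In both cases, taking the
supremum over $\psi$ gives
\[
 \|P_{t+\varepsilon}-P_t\|\geq\|P_t\|.
\]
The right-hand side is positive by Lemma~\ref{lem:nonzero}, so (3) fails.
\end{proof}

\section{Short-time asymptotics}

For $t>0$, define
\[
 \Gamma_t(z)=\int_0^tq(e^{-sZ}z)\,ds,\qquad
 \pi_t\colon\C^d\to\R^n,\quad\pi_t(z)=\bigl(t^{k_i+1/2}x_i(z)\bigr)_{i\leq n}.
\]
The map $\pi_t$ has kernel $N_\infty$ and right inverse
$\delta_ty=\sum_{i\leq n}t^{-k_i-1/2}y_iw_i$. Thus $\Gamma_t=g_t\circ\pi_t$, where
$g_t=\Gamma_t\circ\delta_t$ is a quadratic form on $\R^n$. The following scaling is
familiar from the theory of fast controls \cite{Seidman}.

\begin{lem}\label{lem:gramian}
As $t\to0$, the forms $g_t$ converge to the positive definite form
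\[
 g_0(y)=\int_0^1q\Bigl(\sum_{i\leq n}\frac{(-s)^{k_i}}{k_i!}\,y_iZ^{k_i}w_i\Bigr)\,ds.
\]
\end{lem}

\begin{proof}
Since $l_\ell(Z^jw_i)=0$ for $j<k_i$,
\[
 t^{1/2}l_\ell(e^{-stZ}\delta_ty)
 =\sum_{i\leq n}\sum_{j\geq k_i}\frac{(-s)^j}{j!}\,t^{j-k_i}y_i\,l_\ell(Z^jw_i).
\]
Uniformly in $s\in[0,1]$, only the terms with $j=k_i$ survive in the limit. This proves
convergence.

Suppose that $g_0(y)=0$, and let $y^{(k)}=\sum_{k_i=k}y_iw_i\in N_{k-1}$. Comparing
coefficients of $s^k$ gives $Z^ky^{(k)}\in N$, so $y^{(k)}\in N_k$. By the choice of the
basis, $y^{(k)}=0$ for every $k$.
\end{proof}

Put $X_i=t^{k_i+1/2}\Op(x_i)$ for $i\leq n$, suppressing the dependence on $t$. Then
$[X_j,X_k]=i\vartheta_{jk}$, where the $\vartheta_{jk}$ are real scalars of order $O(t)$.
For a Schwartz function $f(y)=\int\hat f(\xi)e^{i\xi\cdot y}\,d\xi$ on $\R^n$, set
\[
 \Op_t(f)=\Op(f\circ\pi_t)=\int\hat f(\xi)e^{i\xi\cdot X}\,d\xi.
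\]
This operator preserves $\cS$. The integral formula and \eqref{eq:moyal} give
\begin{equation}\label{eq:calculus}
 \|\Op_t(f)\|\leq\|\hat f\|_1,\qquad
 X_j\Op_t(f)=\Op_t\Bigl(y_jf+\frac i2\sum_k\vartheta_{jk}\partial_kf\Bigr).
\end{equation}
We need the following form of the continuity of the norm in deformation quantization; see
\cite{Rieffel} for the general theory.

\begin{lem}\label{lem:classical}
If $f_t\to f$ in the Schwartz space of $\R^n$ as $t\to0$, then
$\|\Op_t(f_t)\|\to\|f\|_\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:calculus}, we may take $f_t=f$. The Weyl relations give
$\|e^{i\xi\cdot X}e^{i\eta\cdot X}-e^{i(\xi+\eta)\cdot X}\|\leq Ct|\xi||\eta|$. Hence
$\|\Op_t(f)\Op_t(g)-\Op_t(fg)\|=O(t)$ for any Schwartz functions $f,g$. For every $r\geq1$,
it follows that
\[
 \|\Op_t(f)\|^{2r}=\bigl\|(\Op_t(\bar f)\Op_t(f))^r\bigr\|
 \leq\bigl\|\widehat{|f|^{2r}}\bigr\|_1+O(t).
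\]
The spectral radius formula in the convolution algebra $L^1(\R^n)$ now gives
$\limsup_{t\to0}\|\Op_t(f)\|\leq\|f\|_\infty$.

For the other inequality, fix $y\in\R^n$ and let $\varphi_t=W(\delta_ty)e_0$. By
\eqref{eq:translation},
\[
 \langle\varphi_t,e^{i\xi\cdot X}\varphi_t\rangle
 =e^{i\xi\cdot y}\langle e_0,e^{i\xi\cdot X}e_0\rangle
 \xrightarrow[t\to0]{}e^{i\xi\cdot y}.
\]
By dominated convergence, $\langle\varphi_t,\Op_t(f)\varphi_t\rangle\to f(y)$.
\end{proof}

\begin{prop}\label{prop:parametrix}
Let $K_t=\Op(e^{-\Gamma_t})=\Op_t(e^{-g_t})$. Then $\|P_t-K_te^{-itH}\|=O(t)$ as $t\to0$.
\end{prop}

\begin{proof}
Put $F_s=e^{-\Gamma_s}$, with $F_0=1$. The bracket $\{\,\cdot\,,h_2\}$ is differentiation
along the flow $e^{sZ}$, so
\[
 \partial_s\Gamma_s=q\circ e^{-sZ},\qquad\{\Gamma_s,h_2\}=q-q\circ e^{-sZ}.
\]
Therefore $\partial_sF_s+\{F_s,h_2\}+qF_s=0$. Write
$\frac12\sum_\ell L_\ell^*L_\ell=\Op(q)+c_0$. By \eqref{eq:moyal},
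\[
 \Bigl(\frac d{ds}-G\Bigr)\bigl(K_se^{-isH}\bigr)=\Op(r_s)e^{-isH},
\]
where
\[
 r_s=\{F_s,h_1\}+\tfrac i2\{q,F_s\}+B(q,F_s)+c_0F_s.
\]

We claim that $r_s=f_s\circ\pi_s$, with $f_s$ bounded in the Schwartz space for small
$s>0$. By Lemma~\ref{lem:gramian}, $F_s$ has this form. Each derivative in a fixed
direction of $\C^d$ preserves this form and supplies an extra factor $s^{1/2}$. This
accounts for every term except $\{q,F_s\}$. That term is a sum of first derivatives of
$F_s$ multiplied by coordinates of level zero. Each such coordinate is $s^{-1/2}$ times a
component of $\pi_s$, so the two powers of $s$ cancel. The claim follows, and
$\|\Op(r_s)\|\leq C$ by \eqref{eq:calculus}.

Let $\varphi,\psi\in\cS$. The curve $F_s$, $s\geq0$, is continuously differentiable in the
space of tempered distributions. By Lemma~\ref{lem:schwartz}, the function
\[
 s\longmapsto\langle P_{t-s}^*\varphi,K_se^{-isH}\psi\rangle
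\]
is then continuously differentiable on $[0,t]$. Its derivative is
$\langle P_{t-s}^*\varphi,\Op(r_s)e^{-isH}\psi\rangle$, which is bounded by
$C\|\varphi\|\|\psi\|$. Integrating over $[0,t]$ proves the proposition.
\end{proof}

When $H$ is $N_\infty$-invariant, let $p_*$ be the sum of those terms of $p_2$ whose
monomial $x_ix_j$ satisfies $k_i+k_j+1=\gamma$. By Lemma~\ref{lem:levels}, it is a nonzero
quadratic form on $\R^n$, and
\begin{equation}\label{eq:top}
 t^\gamma p\circ\delta_t\longrightarrow p_*,\qquad
 t^\gamma p_2\circ\delta_t\longrightarrow p_*
\end{equation}
coefficientwise as $t\to0$.

\begin{thm}\label{thm:asymptotics}
Assume that $H$ is $N_\infty$-invariant. Then, as $t\to0$,
\[
 \|GP_t\|\sim\frac1e\sup_{z\notin N_\infty}\frac{|p_2(z)|}{\Gamma_t(z)}\sim ct^{-\gamma},
 \qquad\text{where}\quad c=\frac1e\max_{y\neq0}\frac{|p_*(y)|}{g_0(y)}\in(0,\infty).
\]
\end{thm}

\begin{proof}
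The second equivalence follows from \eqref{eq:top} and Lemma~\ref{lem:gramian}. It remains
to show that $t^\gamma\|GP_t\|\to c$.

Put $A_t=t^\gamma G$ and $E_t=P_t-K_te^{-itH}$. By \eqref{eq:top}, $A_t$ is a symmetrized
polynomial of degree two in $X_1,\dots,X_n$, whose coefficients converge to those of
$-p_*$. Thus $A_t^*A_t$ is a polynomial of degree at most four in the $X_i$, with bounded
coefficients. For small $t$, Proposition~\ref{prop:smoothing} bounds $A_t^*A_tP_t$
uniformly, and \eqref{eq:calculus} bounds $A_t^*A_tK_t$ uniformly. Using
Proposition~\ref{prop:parametrix}, we obtain
\[
 \|A_tE_t\psi\|^2=\langle E_t\psi,A_t^*A_tE_t\psi\rangle\leq Ct\|\psi\|^2,
 \qquad\psi\in\cS.
\]
Since $e^{-itH}$ is unitary,
\[
 t^\gamma\|GP_t\|=\|A_tK_t\|+O(t^{1/2}).
\]
By \eqref{eq:calculus}, $A_tK_t=\Op_t(f_t)$, where $f_t\to-p_*e^{-g_0}$ in the Schwartz
space. Lemma~\ref{lem:classical} gives
\[
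 \lim_{t\to0}t^\gamma\|GP_t\|=\sup_{y\in\R^n}|p_*(y)|e^{-g_0(y)}.
\]
On the ray through $y\neq0$, the maximum of this function is $|p_*(y)|/(e\,g_0(y))$. Hence
the limit equals $c$.
\end{proof}

\section{The classification of analytic semigroups}

\begin{thm}\label{thm:analytic}
The following are equivalent:
\begin{enumerate}
 \item $P$ is analytic;
 \item $H$ is $N$-invariant;
 \item there is $C$ such that
 $|\langle\psi,H\psi\rangle|\leq C\bigl(\|\psi\|^2+\sum_\ell\|L_\ell\psi\|^2\bigr)$
 for all $\psi\in\cS$.
\end{enumerate}
In this case, the angle of analyticity $\theta$ satisfies
\[
 \cot\theta=M:=\max_{z\notin N}\frac{|h_2(z)|}{q(z)},\qquad
 \lim_{t\to0}t\|GP_t\|=\frac1{e\sin\theta}.
\]
\end{thm}

\begin{proof}
Assume (2). Then $h$ is a polynomial in the coordinates of level zero, in which $q$ is
positive definite. Hence $C(1+q)\pm h\geq0$ for some $C$, and quantizing gives (3).
Condition (3) implies \eqref{eq:sector} for small $\alpha>0$, and therefore (1).

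Assume (1). An analytic semigroup is norm continuous for $t>0$, so $H$ is
$N_\infty$-invariant by Theorem~\ref{thm:dichotomy}. Since $t\|GP_t\|$ is bounded near
zero, Theorem~\ref{thm:asymptotics} forces $\gamma=1$. By \eqref{eq:gamma},
$b(N,\C^d)=\{0\}$, which means that $Z$ vanishes on $N$. Thus $N_\infty=N$, and (2)
follows.

We turn to the angle. Let $\theta_0\in(0,\pi/2]$ satisfy $\cot\theta_0=M$. For
$0<\alpha<\theta_0$,
\[
 \Re(e^{\pm i\alpha}p)=q\cos\alpha\mp h\sin\alpha
 \geq(\cos\alpha-M\sin\alpha)q-C\sqrt q,
\]
and the right-hand side is bounded below. Quantizing gives \eqref{eq:sector}, so
$\theta\geq\theta_0$.

For the reverse inequality, we use coherent states as approximate eigenvectors, in the
spirit of \cite{Dav99}. Suppose that $\theta>\theta_0$. We can then choose $\alpha$ with
$\theta_0<|\alpha|<\theta$ and $z\in\C^d$ such that $\Re(e^{i\alpha}p_2(z))<0$. Put
\[
 \lambda_r=-e^{i\alpha}p(rz),\qquad\psi_r=W(rz)e_0.
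\]
For large $r$, we have $\Re\lambda_r\geq\eta r^2$ with $\eta>0$. On the other hand,
\eqref{eq:translation} gives $\|(\lambda_r-e^{i\alpha}G)\psi_r\|=O(r)$. Since
$e^{i\alpha}G$ generates a strongly continuous semigroup, its resolvent at $\lambda_r$ has
norm $O(r^{-2})$. This yields $1=\|\psi_r\|=O(r^{-1})$, a contradiction.

Finally, all finite levels are zero in the analytic case, so $g_0=q$ and $p_*=q+ih_2$. The
constant in Theorem~\ref{thm:asymptotics} is $\sqrt{1+M^2}/e=1/(e\sin\theta)$.
\end{proof}

\section{Examples and applications}

We begin with the particular question raised in \cite[Problem~2]{MRV}.

\begin{cor}
Fix $U$ and $V$. The semigroup $P$ is analytic for every choice of $\Omega,\kappa,\zeta$ if
and only if $N=\{0\}$. This holds in particular when $\mathbb K>0$.
\end{cor}

\begin{proof}
Every Hamiltonian is $\{0\}$-invariant, whereas $H=\sn$ is not $N$-invariant when
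$N\neq\{0\}$. If $\mathbb K>0$, then $(z,w)\mapsto\bar Vz+Uw$ is injective, and so
$N=\{0\}$.
\end{proof}

\begin{example}
Let $d=m=1$ and $L_1=a$. Here $\mathbb K$ is singular, but $N=\{0\}$. The semigroup is
analytic for every $H$, with
\[
 \cot\theta=2(|\Omega|+|\kappa|).
\]
When $|\kappa|>|\Omega|$, the Hamiltonian is unbounded both above and below.
\end{example}

A single noise operator already produces all three kinds of behavior.

\begin{example}
Let $d=m=1$ and $L_1=a+a^*$. Writing $z=x+iy$, we have $q=2x^2$ and $N=i\R$.
\begin{itemize}
 \item Let $\Omega=\kappa=0$. Then $P$ is analytic if $\zeta$ is real, and nowhere norm
 continuous otherwise. Thus the linear term cannot be omitted from the classification.
 \item Let $\Omega=\zeta=0$ and $\kappa=i$. Then $h=2xy$ vanishes on $N$, but
 $Zz=\bar z$. Hence $N_\infty=N$, and $P$ is nowhere norm continuous. This is, up to
 normalization, an Ornstein--Uhlenbeck semigroup on unweighted $L^2(\R)$, for which the
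 failure of analyticity is known \cite{Metafune}.
 \item Let $H=a^*a$. Then $N_\infty=\{0\}$, the coordinate $y$ has level one, and
 $\gamma=3$. We have $p_*=iy^2$ and $g_0=2\int_0^1(x-sy)^2\,ds$. The minimum of $g_0$ over
 $x$ is $y^2/6$, so
 \[
  \|GP_t\|\sim\frac6{e\,t^3}.
 \]
 Thus $P$ is differentiable and not analytic, although $H\geq0$.
\end{itemize}
\end{example}

\begin{example}
Let $d\geq2$ and $m=1$, and consider a chain damped at one end:
\[
 L_1=a_1,\qquad H=\sum_{j<d}(a_j^*a_{j+1}+a_{j+1}^*a_j)+\omega a_d^*a_d,
 \qquad\omega\in\R.
\]
Then $N_k=\{z:z_1=\dots=z_{k+1}=0\}$ for $k<d$, so the real and imaginary parts of $z_j$
have level $j-1$. It follows that $\gamma=2d-2$ if $\omega=0$, and $\gamma=2d-1$ otherwise.
Together with the analytic examples, this realizes every positive integer as $\gamma$.
\end{example}

\begin{remark}
The results apply to $-\Op(f)$ for any complex polynomial $f$ of degree at most two whose
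real part is nonconstant and bounded below. Indeed, after a translation of phase space and
the subtraction of a constant, $\Re f$ becomes a sum of squares of real linear forms, and
so $f$ has the form $q+ih$. For instance, the Kramers--Fokker--Planck operator
$-\partial_v^2+v^2+v\partial_x-x\partial_v$ has symbol $\eta^2+v^2+i(v\xi-x\eta)$. The
coordinates $v,\eta$ have level zero and $x,\xi$ have level one, which gives $\gamma=2$.
\end{remark}

\end{document}
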